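\documentclass[reqno,11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{K\'arm\'an vortex patch streets as level sets of the stream function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Garc\'ia's theorem that the K\'arm\'an street of point vortices can be desingularized into a translating street of vortex patches, for the Euler, quasi--geostrophic shallow water and generalized surface quasi--geostrophic equations. We ask the relative stream function to be constant on the boundary of one patch, and we solve this equation by a contraction among boundaries that are only continuous. Their regularity comes afterwards, because they are level curves. One argument covers the three models and every stagger between the rows.
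\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The wake behind an obstacle often settles into two rows of vortices that spin in opposite senses and drift together. Von K\'arm\'an \cite{Karman} described this pattern with point vortices, and Saffman and Schatzman \cite{SS} computed streets whose vortices are patches, that is, regions of uniform vorticity. Garc\'ia \cite{Garcia} proved that streets of small patches exist in several incompressible models. The purpose of this note is to give an elementary proof of that theorem.

The models have the form
\begin{equation}\label{system}
\partial_t q+v\cdot\nabla q=0,\qquad v=\nabla^\perp\psi,\qquad \psi=G*q,
\end{equation}
in the plane, which we identify with $\C$, so that $\nabla^\perp=i\nabla$. The kernel is one of
\begin{equation}\label{kernels}
G(x)=\frac1{2\pi}\ln|x|,\qquad G(x)=-K_0(|\lambda||x|),\qquad G(x)=\frac{C_\beta}{2\pi}\frac1{|x|^\beta},
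\end{equation}
where $K_0$ is the modified Bessel function, $\lambda\neq0$, $\beta\in(0,1)$ and $C_\beta>0$. They give, in this order, the Euler, the quasi--geostrophic shallow water (QGSW) and the generalized surface quasi--geostrophic (gSQG) equations. Fix a period $l>0$, a width $h\neq 0$ and a stagger $a\in\R$, and put $p=a-ih$. The point vortex street $\sum_{k}(\delta_{kl}-\delta_{p+kl})$ moves rigidly with velocity
\begin{equation}\label{V0}
V_0=i\lim_{K\to\infty}\sum_{|k|\leq K}\nabla G(p+kl).
\end{equation}
The problem is to find a domain $D$ close to the unit disc for which
\begin{equation}\label{street}
q_{0,\eps}=\frac1{\pi\eps^2}\sum_{k\in\Z}\mathbf 1_{\eps D+kl}-\frac1{\pi\eps^2}\sum_{k\in\Z}\mathbf 1_{-\eps D+p+kl}
\end{equation}
also moves rigidly.

The solution in \cite{Garcia} adapts the construction of vortex pairs by Hmidi and Mateu \cite{HM}. The boundary is parametrized by a conformal map, and the contour dynamics equation is solved in H\"older spaces. This requires the differentiability of singular integrals with respect to the shape and to $\eps$, together with the spectrum of the linearized operator, and part of this analysis is imported from \cite{HM}. See \cite{HW} for the extension of the method to general finite configurations, and \cite{Survey} for a recent streamlined account in the Euler case. Streets have also been reached by other routes. Keady \cite{Keady} studied unstaggered Euler streets variationally. Cao, Qin, Zhan and Zou \cite{CQZZ} constructed streets with $C^1$ vorticity, for any stagger, in the Euler and gSQG equations. Jeong, Qin and Woo \cite{JQW} obtained Euler patch streets with $a=\frac l2$, and slightly tilted ones, as energy maximizers, and proved a conditional stability theorem.

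Our plan is to leave the boundary equation in integrated form. A patch translates with velocity $V$ when the relative stream function $\psi+(iV)\cdot x$ is constant on its boundary. The contour dynamics equation is the tangential derivative of this condition, and it is this derivative that calls for H\"older estimates. After rescaling, the condition itself reads
\begin{equation}\label{model}
\int_D\big(g(x-y)+H_\eps(x,y)\big)\,dy+b\cdot x=\text{constant},\qquad x\in\partial D.
\end{equation}
Here $g$ is a logarithm or a power, $H_\eps$ is small in $C^1$, and $b$ is proportional to $V-V_0$. Three observations solve \eqref{model}.
\begin{itemize}
\item The equation makes sense when $\partial D$ is a continuous polar graph. In the supremum norm, it is compared with its linearization by dominated convergence.
\item The linearization is a multiple of the identity plus a compact operator. It is invertible modulo dilations and translations because $|\sin n\theta|<n\sin\theta$ on $(0,\pi)$ for $n\geq2$.
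\item A continuous solution is automatically $C^1$, since it is a regular level curve.
\end{itemize}

Several ingredients have a history. Solving ``potential $=$ constant'' by successive approximations near a known shape goes back to the theory of equilibrium figures; see Lichtenstein \cite{Lich}. For Euler patches, the level set condition is used in \cite{LWZ} to desingularize point vortices in bounded domains, and in \cite{HTZ} to find rotating patches with corners as continuous fixed points. The ansatz \eqref{street}, and the use of the speed to compensate for the first Fourier mode, come from \cite{HM,Garcia}. The area coordinate of Section \ref{Sec-disc} and the form of the linearized operator appear in \cite{HXX,Survey}. In \cite{HXX} the whole spectrum is shown to be monotone for completely monotone kernels, which is much more than we need. Our contribution is the short route to the following statement.

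\begin{theo}\label{Th-main}
Let $G$ be one of the kernels \eqref{kernels}, and let $l>0$, $h\neq0$ and $a\in\R$. There is $\eps_0>0$ such that for every $\eps\in(0,\eps_0)$ there are a bounded simply--connected $C^1$ domain $D^\eps$ of area $\pi$ and a vector $V_\eps$ with the following properties.
\begin{enumerate}
\item For $D=D^\eps$, the patches in \eqref{street} have disjoint closures, and $q_{0,\eps}(x-tV_\eps)$ is a weak solution of \eqref{system}.
\item If $a=0$ or $a=\frac l2$, the translation is horizontal, that is, $V_\eps\in\R$.
\item As $\eps\to0$, $V_\eps$ tends to $V_0$ and $\partial D^\eps$ tends to the unit circle in $C^1$.
\end{enumerate}
\end{theo}

The cases $a=0$ and $a=\frac l2$ contain \cite[Theorem 1.1]{Garcia}. As in that paper, $G*q_{0,\eps}$ is defined by truncating \eqref{street} to $|k|\leq K$ and letting $K\to\infty$. The H\"older regularity of the boundary and the more general kernels considered there are recovered in Remarks \ref{Rem-holder} and \ref{Rem-general}.

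Section \ref{Sec-points} sums the kernel along a row. Section \ref{Sec-disc} solves \eqref{model} for an arbitrary small perturbation $H$, and Section \ref{Sec-street} deduces the theorem. Two short appendices contain the facts we use about $K_0$ and about potentials.

We write $x\cdot y$ for the Euclidean scalar product and $\rho(x)=-\overline x$ for the reflection in the vertical axis. The open unit disc is $\D$, the closed disc of radius $2$ about the origin is $B$, and $\T=\R/2\pi\Z$.

\section{The kernel of a periodic row}\label{Sec-points}

Set $\beta=0$ in the Euler and QGSW cases, and define
$$
g(x)=-\ln|x|\quad\text{if }\beta=0,\qquad g(x)=|x|^{-\beta}\quad\text{if }\beta\in(0,1).
$$
Thus $g(\eps x)=\eps^{-\beta}g(x)+\text{constant}$. Each kernel in \eqref{kernels} is radial and smooth away from the origin, and satisfies
\begin{enumerate}
\item[(G1)] $G-\kappa g$ extends to a $C^1$ function on $\R^2$, for some constant $\kappa\neq0$;
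\item[(G2)] $\nabla G(x)\to0$ and $\nabla^2G(x)=O(|x|^{-2})$ as $|x|\to\infty$.
\end{enumerate}
This is evident for Euler and gSQG; for QGSW see Appendix \ref{Ap-bessel}. The stream function of one row of point vortices is
$$
P(\zeta)=G(\zeta)+\sum_{k\geq1}\big(G(kl+\zeta)+G(kl-\zeta)-2G(kl)\big).
$$

\begin{lem}\label{Lem-P}
On any bounded set, this series converges in $C^1$ once finitely many terms are removed. Hence $P$ is $C^1$ outside $l\Z$, and $S=P-\kappa g$ extends to a $C^1$ function on $\{|\zeta|<l\}$. Moreover,
$$
P(\zeta+l)=P(-\zeta)=P(\rho\zeta)=P(\zeta).
$$
\end{lem}

\begin{proof}
The $k$th term is a second difference of $G$, and its gradient is $\nabla G(kl+\zeta)-\nabla G(kl-\zeta)$. By (G2), both are $O(k^{-2})$ for bounded $\zeta$ and large $k$. With (G1), this proves the regularity claims. Up to constants, the partial sums are $P_K(\zeta)=\sum_{|k|\leq K}G(\zeta+kl)$, which are invariant under $\zeta\mapsto-\zeta$ and under $\rho$. Finally,
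$$
P_K(\zeta+l)-P_K(\zeta)=G(Kl+l+\zeta)-G(Kl-\zeta)\longrightarrow0,
$$
because $\nabla G$ vanishes at infinity.
\end{proof}

In this notation, \eqref{V0} becomes $V_0=i\nabla P(p)$. Note that $\operatorname{Re}V_0=h\sum_kG'(|p+kl|)/|p+kl|$ is not zero, since the radial derivative $G'$ has a strict sign.

\section{Perturbations of the circular patch}\label{Sec-disc}

In this section $H$ is a real function in $C^1(B\times B)$. We solve \eqref{model} with $H$ in place of $H_\eps$.

\subsection{Functional setting}

We use the coordinates
$$
z(\sigma,\theta)=\sqrt{1+2\sigma}\,e^{i\theta},
$$
in which the area element is $d\sigma\,d\theta$. Let $X$ be the space of real continuous functions on $\T$ that are orthogonal to $1$, $\cos\theta$ and $\sin\theta$, with the supremum norm. Each $u\in X$ with $\|u\|_\infty\leq\frac14$ defines a star--shaped domain
$$
D_u=\big\{z(\sigma,\theta):\ \theta\in\T,\ -\tfrac12\leq\sigma<u(\theta)\big\}\subset B,
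$$
whose area is $\pi+\int_\T u=\pi$. The three missing modes are supplied by an affine function $A(x)=\mu+b\cdot x$. So the unknown is the pair $\xi=(u,A)$, and these pairs form a Banach space $Y$ with norm $\|\xi\|=\|u\|_\infty+|\mu|+|b|$. Define
$$
\Phi_\xi(x)=\int_{D_u}\big(g(x-y)+H(x,y)\big)\,dy+A(x),\qquad \Phi_*(x)=\int_{\D}g(x-y)\,dy .
$$
By Lemma \ref{Lem-pot}, both belong to $C^1(B)$, and $\Phi_*$ is radial. We look for a zero of the map
$$
F(\xi)(\theta)=\Phi_\xi\big(z(u(\theta),\theta)\big)-\Phi_*(1),
$$
which takes values in $C(\T)$. At such a zero, $\Phi_\xi$ is constant on $\partial D_u$.

\subsection{The linearized operator}

The function $\gamma(\theta)=g(e^{i\theta}-1)$ is even, and it is integrable on $\T$ because $\beta<1$. Set
$$
c_n=\int_\T\gamma(\theta)\cos n\theta\,d\theta,\qquad
M(u,A)(\theta)=\int_\T\gamma(\theta-\eta)u(\eta)\,d\eta-c_1u(\theta)+A(e^{i\theta}).
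$$

\begin{lem}\label{Lem-M}
We have $c_1>0$, and $M:Y\to C(\T)$ is an isomorphism.
\end{lem}

\begin{proof}
On $(0,\pi)$ the distance $|e^{i\theta}-1|$ increases, so $-\gamma'>0$. Since $\theta\gamma(\theta)\to0$ as $\theta\to0$, an integration by parts gives
$$
c_n=2\int_0^\pi\big(-\gamma'(\theta)\big)\frac{\sin n\theta}{n}\,d\theta,\qquad n\geq1.
$$
For $n\geq 2$ we have $|\sin n\theta|<n\sin\theta$ on $(0,\pi)$, and therefore $|c_n|<c_1$.

Convolution with $\gamma$ multiplies the $n$th Fourier coefficient by $c_{|n|}$. Hence $u\mapsto\gamma*u-c_1u$ maps $X$ into $X$ injectively. The convolution is also compact: approximating $\gamma$ in $L^1$ by trigonometric polynomials shows that it is a norm limit of operators of finite rank. By the Fredholm alternative, $u\mapsto\gamma*u-c_1u$ is invertible on $X$. Finally, $A\mapsto A(e^{i\theta})$ is a bijection onto the span of $1,\cos\theta,\sin\theta$, which is a complement of $X$ in $C(\T)$.
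\end{proof}

The next lemma is the only nonlinear estimate of the paper. In it, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in all the other variables.

\begin{lem}\label{Lem-F}
Let $0<\delta\leq\frac14$, and suppose that $\|H\|_{C^1}$, $\|\xi\|$, $\|\xi_1\|$ and $\|\xi_2\|$ are at most $\delta$. Then $\Theta(\sigma,\theta)=\Phi_\xi(z(\sigma,\theta))$ satisfies
\begin{equation}\label{slope}
\partial_\sigma\Theta=-c_1+o(1),\qquad \partial_\theta\Theta=o(1),\qquad\text{for }|\sigma|\leq\delta,
\end{equation}
and
\begin{equation}\label{strict}
\|F(\xi_1)-F(\xi_2)-M(\xi_1-\xi_2)\|_\infty\leq o(1)\,\|\xi_1-\xi_2\|.
\end{equation}
\end{lem}

\begin{proof}
The symmetric difference of $D_u$ and $\D$ has area at most $2\pi\delta$, so Lemma \ref{Lem-pot} gives $\|\Phi_\xi-\Phi_*\|_{C^1(B)}=o(1)$. Integrating along the horizontal chords of $\D$, we find
$$
\partial_{x_1}\Phi_*(1)=-\int_\D\partial_{y_1}\big[g(1-y)\big]\,dy=-\int_\T\gamma(\eta)\cos\eta\,d\eta=-c_1 .
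$$
Since $\Phi_*$ is radial and $C^1$, and $\partial_\sigma z(0,\theta)=e^{i\theta}$, this proves \eqref{slope}.

Now write $\xi_j=(u_j,A_j)$ and $x=z(u_2(\theta),\theta)$. Adding and subtracting $\Phi_{\xi_1}(x)$ yields
\begin{align*}
F(\xi_1)(\theta)-F(\xi_2)(\theta)={}&\int_{u_2(\theta)}^{u_1(\theta)}\partial_\sigma\big[\Phi_{\xi_1}(z(\sigma,\theta))\big]\,d\sigma+(A_1-A_2)(x)\\
&+\int_\T\int_{u_2(\eta)}^{u_1(\eta)}\Big(g\big(x-z(\sigma,\eta)\big)+H\big(x,z(\sigma,\eta)\big)\Big)\,d\sigma\,d\eta .
\end{align*}
Up to errors $o(1)\|\xi_1-\xi_2\|$, the first term is $-c_1(u_1-u_2)(\theta)$, by \eqref{slope}, and the second is $(A_1-A_2)(e^{i\theta})$. As $g$ is radial, the third differs from $\gamma*(u_1-u_2)(\theta)$ by at most $(\|m_\delta\|_{L^1(\T)}+2\pi\delta)\|u_1-u_2\|_\infty$, where
$$
m_\delta(t)=\sup_{|\sigma|,|\tau|\leq\delta}\big|g\big(z(\tau,t)-z(\sigma,0)\big)-\gamma(t)\big| .
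$$
For each $t\neq0$ we have $m_\delta(t)\to0$ as $\delta\to0$. The radii $r=\sqrt{1+2\tau}$ and $s=\sqrt{1+2\sigma}$ satisfy
$$
9\geq|re^{it}-s|^2=(r-s)^2+rs\,|e^{it}-1|^2\geq\tfrac12|e^{it}-1|^2 ,
$$
so $m_\delta\leq C(1+|\gamma|)$ with $C$ independent of $\delta$. By dominated convergence $\|m_\delta\|_{L^1(\T)}\to0$, and \eqref{strict} follows.
\end{proof}

\subsection{Existence and regularity of the patch}

\begin{pro}\label{Prop-disc}
There is $C>0$ such that, if $\|H\|_{C^1}$ is small enough, then $F$ has a zero $\xi=(u,\mu+b\cdot x)$ with the following properties.
\begin{enumerate}
\item $\|\xi\|\leq C\|H\|_{C^1}$.
\item $u\in C^1(\T)$, and $\|u\|_{C^1}\to0$ as $\|H\|_{C^1}\to0$.
\item If $H(\rho x,\rho y)=H(x,y)$ for all $x,y\in B$, then $b\in i\R$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix $\delta$ so small that $\partial_\sigma\Theta\leq-c_1/2$ in \eqref{slope}, and that the factor $o(1)$ in \eqref{strict} is at most $1/(2\|M^{-1}\|)$. Put $C=2\pi\|M^{-1}\|$, and assume $\|H\|_{C^1}\leq\min\{\delta,\delta/C\}$.

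\medskip\noindent
$\bullet$ \emph{First step: Existence.}
By \eqref{strict}, the map $T(\xi)=\xi-M^{-1}F(\xi)$ is $\frac12$--Lipschitz on the ball $\{\|\xi\|\leq\delta\}$. Since $F(0)(\theta)=\int_\D H(e^{i\theta},y)\,dy$, we have $\|T(0)\|\leq\frac C2\|H\|_{C^1}\leq\frac\delta2$. Hence $T$ maps the ball into itself. Its fixed point $\xi$ is the only zero of $F$ in the ball, and $\|\xi\|\leq2\|T(0)\|$ gives (1).

\medskip\noindent
$\bullet$ \emph{Second step: Regularity.}
The $C^1$ function $\Theta$ is constant on the graph of the continuous function $u$, and $\partial_\sigma\Theta\neq0$ there. By the implicit function theorem in two real variables, $u$ is $C^1$ and
\begin{equation}\label{uprime}
u'(\theta)=-\frac{\partial_\theta\Theta}{\partial_\sigma\Theta}\big(u(\theta),\theta\big).
\end{equation}
If $\|H\|_{C^1}\to0$, then $\|\xi\|\to0$ by (1). We may then use \eqref{slope} with arbitrarily small $\delta$, so $u'\to0$ uniformly.

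\medskip\noindent
$\bullet$ \emph{Third step: Symmetry.}
Suppose that $H(\rho x,\rho y)=H(x,y)$. The pair $\tilde\xi=(u(\pi-\cdot),A\circ\rho)\in Y$ has the same norm as $\xi$, its domain is $\rho D_u$, and $\Phi_{\tilde\xi}=\Phi_\xi\circ\rho$. It is therefore a zero of $F$ in the same ball. By uniqueness $A\circ\rho=A$, which means that $b$ is vertical.
\end{proof}

\section{Desingularization of the street}\label{Sec-street}

From now on $4\eps<\min\{l,|h|\}$ and $D\subset B$, so that the patches in \eqref{street} have disjoint closures.

\subsection{The stream function of the patch street}

\begin{lem}\label{Lem-level}
Let $D\subset B$ be a $C^1$ domain. The stream function of \eqref{street} is
\begin{equation}\label{psi}
\psi(x)=\frac1\pi\int_D\big(P(x-\eps y)-P(p-x-\eps y)\big)\,dy,
\end{equation}
and it belongs to $C^1(\R^2)$. If $\Psi(x)=\psi(x)+(iV)\cdot x$ is constant on $\eps\,\partial D$ for some $V\in\C$, then $q_{0,\eps}(x-tV)$ is a weak solution of \eqref{system}.
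\end{lem}

\begin{proof}
The street truncated to $|k|\leq K$ has the stream function \eqref{psi} with $P_K$ in place of $P$. Adding a constant to $P_K$ does not change this expression, so Lemma \ref{Lem-P} gives \eqref{psi} in the limit. Locally, $P$ is the sum of a $C^1$ function and finitely many translates of $\kappa g$. Hence $\psi\in C^1$ by Lemma \ref{Lem-pot}.

By \eqref{psi}, we have $\psi(x+l)=\psi(x)$ and $\psi(p-x)=-\psi(x)$. Thus $\Psi$ takes a constant value $c_\Omega$ on the boundary of each patch $\Omega$ of the street. Since $v-V=\nabla^\perp\Psi$, the divergence theorem gives, for all $\varphi\in C_c^\infty(\R^2)$,
$$
\int_\Omega(v-V)\cdot\nabla\varphi\,dx=-\int_\Omega\operatorname{div}\big((\Psi-c_\Omega)\nabla^\perp\varphi\big)\,dx=0 .
$$
Summing over the patches, we get $\operatorname{div}\big((v-V)q_{0,\eps}\big)=0$ in the sense of distributions. This is the weak form of \eqref{system} for $q_{0,\eps}(x-tV)$.
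\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{Th-main}]
By Lemma \ref{Lem-P}, the functions
$$
R_1(\zeta)=S(\zeta)-S(0),\qquad R_2(\zeta)=P(p)-P(p-\zeta)-\nabla P(p)\cdot\zeta
$$
are $C^1$ for $|\zeta|<\min\{l,|h|\}$. Both vanish at the origin together with their gradients; for $R_1$, this is because $S$ is even. Consequently,
$$
H_\eps(x,y)=\frac{\eps^\beta}{\kappa}\Big(R_1\big(\eps(x-y)\big)+R_2\big(\eps(x+y)\big)\Big)
$$
satisfies $\|H_\eps\|_{C^1(B\times B)}=o(\eps^{1+\beta})$ as $\eps\to0$. For all small $\eps$, let $\xi=(u,\mu+b\cdot x)$ be given by Proposition \ref{Prop-disc} with $H=H_\eps$, and define $D^\eps$ and $V_\eps$ by
$$
D^\eps=D_u,\qquad b=\frac{\pi\eps^{1+\beta}}{\kappa}\,i(V_\eps-V_0).
$$
Then $D^\eps$ is a bounded star--shaped $C^1$ domain of area $\pi$. Since $\|u\|_{C^1}\to0$ and $b=o(\eps^{1+\beta})$, assertion (3) holds.

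For $x,y\in B$, the scaling of $g$ shows that
$$
\frac{\eps^\beta}\kappa\Big(P\big(\eps(x-y)\big)-P\big(p-\eps(x+y)\big)\Big)=g(x-y)+H_\eps(x,y)+\frac{\eps^{1+\beta}}{\kappa}\nabla P(p)\cdot(x+y)+\text{constant}.
$$
Integrate over $y\in D^\eps$, and use \eqref{psi}, $|D^\eps|=\pi$ and $\nabla P(p)=-iV_0$. With $V=V_\eps$, the result is
$$
\frac{\pi\eps^\beta}{\kappa}\Psi(\eps x)=\Phi_\xi(x)+\text{constant},\qquad x\in B.
$$
The right side is constant on $\partial D^\eps$, so Lemma \ref{Lem-level} gives assertion (1).

Finally, let $a=0$ or $a=\frac l2$. Then $\rho p=p-2a\in p+l\Z$, and Lemma \ref{Lem-P} gives
$$
P(p-\rho\zeta)=P(\rho p-\zeta)=P(p-\zeta).
$$
It follows that $\nabla P(p)\in i\R$, so that $V_0$ is real and $R_2\circ\rho=R_2$. Also $R_1\circ\rho=R_1$. By Proposition \ref{Prop-disc}(3) we have $b\in i\R$, and hence $V_\eps$ is real.
\end{proof}

\begin{rem}\label{Rem-holder}
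The boundary is in fact $C^{1,\alpha}$, with $\alpha=1-\beta$ if $\beta>0$ and with any $\alpha<1$ if $\beta=0$. Indeed, by (G2), the function $\psi$ differs near $\eps D^\eps$ from a multiple of $G*\mathbf 1_{\eps D^\eps}$ by a $C^2$ function. Near the origin, $|\nabla^jG(x)|\leq C|x|^{-j-\beta}$ for $j=1,2$. Let $d=|x-x'|$ be small, and split the integral for $\nabla\psi(x)-\nabla\psi(x')$ at $|x-y|=2d$. This gives the bound $C_\eps d^{1-\beta}$ if $\beta>0$, and $C_\eps d|\ln d|$ if $\beta=0$. The claim now follows from \eqref{uprime}.
\end{rem}

\begin{rem}\label{Rem-general}
Theorem \ref{Th-main} holds for every radial kernel that is smooth away from the origin and satisfies (G1) and (G2). Moreover, (G2) entered the proof only through Lemma \ref{Lem-P}, where the decay $\nabla G=O(|x|^{-1-\beta_1})$ with $\beta_1>0$ serves equally well. This covers the general class of \cite[Section 4]{Garcia}, in which that decay is assumed. Indeed, the hypothesis $G(\eps r)/G(\eps)\to G(r)$ made there forces $G$ to be multiplicative on $(0,1)$, hence a power $r^{-\beta}$, and the growth hypotheses give $0<\beta<1$.
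\end{rem}

\appendix

\section{The Bessel kernel}\label{Ap-bessel}

We use two classical formulas \cite[\S9.6]{AS}. For $r>0$,
$$
K_0(r)=-\big(1+r^2f_1(r^2)\big)\ln r+f_2(r^2),\qquad K_0(r)=\int_0^\infty e^{-r\cosh t}\,dt,
$$
where $f_1$ and $f_2$ are entire functions. Since $|x|^2\ln|x|$ is $C^1$ on $\R^2$, the first formula shows that $G(x)=-K_0(|\lambda||x|)$ satisfies (G1) with $\kappa=-1$. The second shows that $K_0$ is decreasing and that its derivatives decay exponentially, which gives (G2).

\section{Potentials of bounded sets}\label{Ap-pot}

\begin{lem}\label{Lem-pot}
If $U$ is bounded and measurable, then $g*\mathbf 1_U\in C^1(\R^2)$, with gradient $\nabla g*\mathbf 1_U$. For $U,U'\subset B$, the norm $\|g*\mathbf 1_U-g*\mathbf 1_{U'}\|_{C^1(B)}$ tends to zero with the area of the symmetric difference of $U$ and $U'$.
\end{lem}

\begin{proof}
Since $|\nabla g(x)|\leq|x|^{-1-\beta}$ and $\beta<1$, we have $g\in W^{1,1}_{\rm loc}(\R^2)$. By the continuity of translations in $L^1$, the function $g*\mathbf 1_U$ and its distributional gradient $\nabla g*\mathbf 1_U$ are continuous. The last claim follows from the absolute continuity of the integral of $|g|+|\nabla g|$ on $2B$.
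\end{proof}

\end{document}
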